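\documentclass[fleqn]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{R}P^3}
\newcommand{\KB}{\mathcal{S}_{2,\infty}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[KBSM of connected sums]{Kauffman bracket skein module of the connected sum of two lens spaces, and torsion for all connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Kauffman bracket skein module (KBSM), over $\Z[A,A^{-1}]$, of the connected sum of any two lens spaces, with a canonical form for its elements. We prove Przytycki's conjecture that the KBSM of every non-trivial connected sum has torsion. For arbitrary summands and complex coefficients we also give a connected sum formula near each root of unity.
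\end{abstract}
\maketitle

\section{Introduction}

The Kauffman bracket skein module (KBSM) goes back to Przytycki~\cite{P1} and Turaev~\cite{T}. It is multiplicative under connected sums over $\Q(A)$, but not over the Laurent polynomials. Mroczkowski~\cite{M} computed it for $\RP\sharp\RP$, and found that it has torsion and is not a sum of cyclic modules. We extend each of these three results.

We compute the KBSM of $L(p,q)\sharp L(p',q')$ for all lens spaces (Theorem~\ref{main}). We show that the KBSM of $M_1\sharp M_2$ has infinitely generated torsion whenever neither summand is a 3-sphere with holes (Theorem~\ref{torsion}). This proves a conjecture of Przytycki \cite[Problem 1.92(F)]{Ki}. For closed summands whose KBSM have rank at least two, the module is never the sum of a free and a torsion module (Theorem~\ref{nonsplit}). There is also a formula for arbitrary summands (Theorem~\ref{general}), which we obtain with complex coefficients only.

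Let us fix the notation. All 3-manifolds are compact, connected and oriented, and $R=\Z[A,A^{-1}]$. The module $\KB(M)$ is spanned over $R$ by the isotopy classes of unoriented framed links in $M$, subject to
\[(K1):\ \Gamma_+=A\Gamma_0+A^{-1}\Gamma_\infty,\qquad (K2):\ \Gamma\sqcup\bigcirc=(-A^2-A^{-2})\Gamma ,\]
where $\Gamma_0,\Gamma_\infty$ are the smoothings of a crossing of $\Gamma_+$. Put
\[\{n\}=A^{2n}-A^{-2n},\qquad \Delta_n=(-1)^n\{n+1\}/\{1\},\]
and define $Q_n$, $n\in\Z$, by $Q_0=1$, $Q_1=t$, $Q_n=tQ_{n-1}-Q_{n-2}$. The Jones--Wenzl idempotents are denoted by $f_n$; see \cite{Li} for their standard properties.

Hoste and Przytycki~\cite{HP} showed that $\KB(L(p,q))$ is free on the powers $x^n$, $0\le n\le p/2$, of the core of a Heegaard solid torus. Przytycki~\cite{P3} showed that
\begin{equation}\label{union}
\KB(M_1)\otimes\KB(M_2)\to\KB(M_1\sharp M_2)
\end{equation}
is an isomorphism over $\Q(A)$. The computation over $R$ for two lens spaces was proposed in \cite{BP,B}. Bakshi, L\^e and Przytycki~\cite{BLP} recently settled the case of two solid tori, and their theorem is our starting point. The manifold $(S^1\times S^2)\sharp(S^1\times S^2)$ is studied in \cite{BKSW}. Building on a criterion from \cite{P2}, Ghosh, Sivek and Zentner~\cite{GSZ} proved the torsion conjecture when neither summand is a sum of copies of $\RP$ with holes, and left $M\sharp\RP$ open. Belletti and Detcherry~\cite{BD} proved it for the sum of $L(p,1)$, $p$ even, with copies of $\RP$. Like them, we work at $A=\sqrt{-1}$.

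Section 2 describes handle slides over a torus. In section 3 we recall the theorem of \cite{BLP} and find the action of the boundary tori. Section 4 treats lens spaces, and sections 5 and 6 treat arbitrary summands.

\section{Handle slides over a torus}

Let $T$ be a torus in $\partial M$. The skein algebra $\KB(T)$ of a collar of $T$ acts on $\KB(M)$, the left factor being closest to the boundary. Choose the sign of the intersection form so that, if $v\cdot w=1$, the product $vw$ is $A$ times the curve $v+w$ plus $A^{-1}$ times the curve $v-w$. Let $\T$ be the $R$-algebra with basis $e_v$, $v\in H_1(T)$, product $e_ve_w=A^{v\cdot w}e_{v+w}$ and involution $\sigma(e_v)=e_{-v}$. By Frohman and Gelca~\cite{FG}, sending an essential simple curve $v$ to $e_v+e_{-v}$ identifies $\KB(T)$ with the $\sigma$-invariant part of $\T$.

Fix curves $\lambda,\mu$ with $\lambda\cdot\mu=1$, and put
\[U=e_\lambda,\qquad V=e_\mu,\qquad D=U-U^{-1},\qquad\text{so that } UV=A^2VU.\]
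Let $M(\mu)$ be the Dehn filling along $\mu$. Two points cut $\mu$ into arcs $\alpha_0,\beta_0$. The handle sliding lemma (\cite{P2}, \cite[section 2]{BLP}) says that $\KB(M)\to\KB(M(\mu))$ is onto, and that its kernel $K$ is spanned by the differences $\alpha_0t-\beta_0t$, where $t$ is a framed tangle ending at the two points.

View the collar as the product of the annulus $\mu\times[0,1]$ with a circle parallel to $\lambda$, and frame curves by the direction of this circle. Let $\alpha_n,\beta_n,\mu_n$ be obtained from $\alpha_0,\beta_0,\mu$, all oriented as $\mu$, by making them wind $n$ times along $\lambda$. In the arrow diagrams of \cite{MD,M} they carry $n$ arrows. The arcs end on the inner side of the collar.

\begin{lemma}\label{arcs}
For all $n\in\Z$,
\begin{gather}
\lambda\alpha_n=A\alpha_{n+1}+A^{-1}\alpha_{n-1},\qquad \lambda\beta_n=A\beta_{n+1}+A^{-1}\beta_{n-1},\label{a1}\\
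A\mu_n\alpha_1-A^{-1}\mu_{n+1}\alpha_0=A\beta_{n+1}-A^{-1}\beta_{n-1}.\label{a2}
\end{gather}
\end{lemma}
\begin{proof}
Projected to $T$, the curve $\lambda$ crosses each arc once. This gives (\ref{a1}).

Now project to the annulus. Take the arc that follows $\alpha_0$ and then makes one more full turn, drawn with one crossing. Put $n$ arrows on its loop and one arrow just before the crossing. Pushing this arrow through the crossing onto the loop switches the crossing; this isotopy along the fibres is the move $\Omega_5$ of \cite{MD}. Applying $(K1)$ to both diagrams gives
\[A^{\eta}\mu_n\alpha_1+A^{-\eta}\beta_{n-1}=A^{-\eta}\mu_{n+1}\alpha_0+A^{\eta}\beta_{n+1}\]
for a sign $\eta$. To find $\eta$, close up with an inner arc parallel to $\alpha_0$. Then $\alpha_0$ becomes $\bigcirc$, $\alpha_1$ becomes a multiple $\kappa\lambda$, and $\beta_n$ becomes $\mu_n$. Thus
\[A^\eta\kappa\,\mu_n\lambda=-A^{-3\eta}\mu_{n+1}-A^{-\eta}\mu_{n-1}.\]
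As $\mu_n\lambda=A^{-1}\mu_{n+1}+A\mu_{n-1}$, we get $\eta=1$.
\end{proof}

\begin{proposition}\label{slide}
Let $\LL$ be a left $\T$-module on which $D$ is injective, and let $\varphi:\KB(M)\to\LL$ be $\KB(T)$-linear. Then $D\varphi(K)\subset(1+V)\LL$.
\end{proposition}
\begin{proof}
Fix a tangle $t$. Put $a_n=A^n\varphi(\alpha_nt)$, $b_n=A^n\varphi(\beta_nt)$ and $u_\pm=a_1-U^{\pm1}a_0$. Since $\mu_n=A^{-n}(U^nV+U^{-n}V^{-1})$, relation (\ref{a2}) reads
\[U^nVu_++U^{-n}V^{-1}u_-=b_{n+1}-b_{n-1}.\]
Subtract the case $n=-1$ from the case $n=1$. By (\ref{a1}), $\lambda b_n=b_{n+1}+b_{n-1}$, so
\[D(Vu_+-V^{-1}u_-)=b_2-2b_0+b_{-2}=(\lambda^2-4)b_0=D^2b_0.\]
Hence $Db_0=Vu_+-V^{-1}u_-$. Also $Da_0=u_--u_+$. Therefore
\[D(a_0-b_0)=(1+V)(V^{-1}u_--u_+).\qedhere\]
\end{proof}

Let $I\subset\KB(T)$ be the kernel $K$ for the collar itself. Then $I\,\KB(M)\subset K$ for every $M$. The filled collar is a solid torus with core $\lambda$, and Proposition~\ref{slide} applies with $\LL=\T$. So
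\begin{equation}\label{ideal}
\KB(T)=R[\lambda]\oplus I,\qquad DI\subset(1+V)\T .
\end{equation}
Write $\equiv$ for congruence modulo the $\sigma$-stable right ideal $(1+V)\T$. The $U^j$ form a basis of the quotient. Hence the $R[\lambda]$-component of $g\in\KB(T)$ is the unique polynomial $h$ with $Dh(\lambda)\equiv Dg$. Finally, $U^{\pm1}V\equiv-A^{\pm2}U^{\pm1}$ gives
\begin{equation}\label{key}
D(V+A^{-2})\equiv-\{1\}U.
\end{equation}

\section{The module $\KB(H\sharp H')$}

Let $H,H'$ be solid tori with boundaries $T,T'$ and longitudes $x,x'$. Their boundary connected sum is a thickened pair of pants with boundary curves $x,x',y$, and its KBSM is $R[x,x',y]$. Adding a 2-handle gives $W=H\sharp H'$. Put
\[y_k=Q_k(y),\qquad \tau_k=\Delta_ky_k-Q_k(x)Q_k(x').\]

\begin{proposition}[{\cite[Theorem 1]{BLP}}]\label{blp}
$\KB(W)$ is the quotient of $R[x,x',y]$ by the $R[x,x']$-submodule spanned by $\{1\}\tau_k$, $k\ge1$.
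\end{proposition}

The submodule $R[x,x']$ is the image of (\ref{union}), so it is stable under $\KB(T)$ and $\KB(T')$. The quotient by it is
\[\overline S=\bigoplus_{k\ge1}R_k[x,x']\,y_k,\qquad R_k=R/(\{k+1\}).\]

Orient the meridian $m$ of $H$ so that $m\cdot x=1$. For $k\ge1$ put $\eps=A^{2k+2}$; thus $\eps^2=1$ in $R_k$. The formula
\begin{equation}\label{action}
e_{ax+bm}X^n=(-\eps)^bA^{b(a+2n)}X^{a+n}
\end{equation}
makes $\LL_k=R_k[X,X^{-1}]$ a $\T$-module, compatibly with $\sigma(X)=X^{-1}$. Its invariant part $P_k=R_k[x]$, where $x=X+X^{-1}$, is a $\KB(T)$-module. Let $\LL=R[X,X^{-1}]$ be the $\T$-module given by (\ref{action}) with $1$ in place of $\eps$.

\begin{lemma}\label{split}
(1) $\overline S=\bigoplus_{k\ge1,\,b\ge0}P_k\,x'^by_k$ as a $\KB(T)$-module.

(2) The map $\KB(H)\to\LL$, $f(x)\mapsto(X-X^{-1})f(x)$, is $\KB(T)$-linear.
\end{lemma}
\begin{proof}
Let $z$ be the curve $x+m$. The curves $x,m,z$ generate $\KB(T)$, and
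\[Amx-A^{-1}xm=\{1\}z,\qquad Axz-A^{-1}zx=\{1\}m .\]
So it suffices to compare the actions of $m$ and $z$ on generators over $R[x]$. In $H$ we have $m=-A^2-A^{-2}$ and $z=-A^3x$; the sign of the last exponent is forced by $mx=-(A^4+A^{-4})x$. This agrees with (\ref{action}) and proves (2), which is well known (cf.~\cite{FG}).

For (1) we need $my_k=-2\eps y_k$ and $zy_k=-A\eps\,xy_k$ in $\overline S$. The first follows from the standard formula $my_k=-(A^{2k+2}+A^{-2k-2})y_k$.

For the second we compute in $\Q(A)[x,x',y]$. Let $\theta_k$ be the diagram $xy^k$ with $f_{k+1}$ inserted where it crosses the meridian disk of $H$, and define $\theta'_k$ symmetrically. Wenzl's recursion gives
\[xy_k=\theta_k+\frac{\Delta_{k-1}}{\Delta_k}\theta'_{k-1},\qquad x'y_k=\theta'_k+\frac{\Delta_{k-1}}{\Delta_k}\theta_{k-1}.\]
By induction $\Delta_k\theta_k$ and $\Delta_k\theta'_k$ lie in $\sum_{j\le k}R[x,x']\Delta_jy_j$. Hence $\{1\}\Delta_k\theta'_k$ vanishes in $\overline S$.

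The twist along the meridian disk that takes $x$ to $z$ multiplies a skein crossing this disk in $f_n$ by $(-1)^nA^{n(n+2)}$. Applying it to the first identity gives
\begin{align*}
zy_k&=-A^{2k+3}\theta_k-A^{-2k-1}\frac{\Delta_{k-1}}{\Delta_k}\theta'_{k-1}\\
&=-A^{2k+3}xy_k+(-1)^kA\{1\}\Delta_{k-1}\theta'_{k-1}.
\end{align*}
The last term vanishes in $\overline S$.
\end{proof}

\section{The module $\KB(L(p,q)\sharp L(p',q'))$}

Let $L=L(p,q)=H(\mu)$, where $\mu=px+qm$, $p\ge1$ and $\gcd(p,q)=1$. Choose
\[\lambda=cx+dm,\qquad pd-qc=1,\qquad c\neq0 .\]
Then $\lambda\cdot\mu=1$. As $c\ne0$, comparing extreme powers of $X$ shows that $D$ is injective on $\LL$ and on each $\LL_k$. Primes denote the same data for $L'=L(p',q')=H'(\mu')$.

\subsection{The modules $N_k$}

Fix $k\ge1$ and define
\[J_k=\{f\in P_k: Df\in(1+V)\LL_k\},\qquad N_k=P_k/J_k,\qquad w_j=Q_{j-1}(\lambda)\cdot1\in P_k .\]
By (\ref{ideal}), $I\cdot1\subset J_k$ and $P_k=I\cdot1+\sum_jRw_j$. Note that $w_{-j}=-w_j$ and $w_0=0$.

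\begin{lemma}\label{Nk}
(1) $N_k$ is the direct sum of the cyclic modules generated by $w_j$, $1\le j\le p/2$. Such a summand is $R_k$ if $j<p/2$, and $R/(1+\eps)$ if $j=p/2$.

(2) $J_k\cap\{1\}P_k=\{1\}J_k\subset I\cdot1$.
\end{lemma}
\begin{proof}
From $p\lambda=c\mu+m$ we get $U^{j+p}=A^{c(2j+p)}V^cU^je_m$. Hence
\begin{equation}\label{period}
U^{j+p}\equiv g_jU^je_m,\qquad g_j=(-1)^cA^{c(2j+p)}.
\end{equation}
The module $\LL_k/(1+V)\LL_k$ is free over $R_k$ on the $X^n$, where $n$ runs over any complete set of residues modulo $p$. As $c$ is prime to $p$, the same holds for the classes $\xi_j$ of $U^j\cdot1$. By (\ref{period}), $\xi_{j+p}=-\eps g_j\xi_j$.

The class of $Dw_j$ is $\xi_j-\xi_{-j}$. Since $g_{-j-p}=g_j^{-1}$, the elements
\[r_j=w_{j+p}+\eps g_jw_j\]
lie in $J_k$. They reduce every $w_j$ to a multiple of one with $0\le j\le p/2$. If $p$ is even, then $c$ is odd and $g_{-p/2}=-1$. In that case $r_{-p/2}=(1+\eps)w_{p/2}$, and $Dw_{p/2}$ has class $(1-\eps)\xi_{p/2}$, whose annihilator is $(1+\eps)$. For $0<j<p/2$ the classes $\xi_j-\xi_{-j}$ involve disjoint pairs of the other basis elements. This proves (1), and shows that $J_k=I\cdot1+\sum_jRr_j$.

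Let $G=-g_j(V+A^{-2})U^{j-1}(e_m+\eps)\in\T$. By (\ref{key}) and (\ref{period}),
\[DG\equiv\{1\}(U^{j+p}+\eps g_jU^j).\]
As $D(G+\sigma G)=DG-\sigma(DG)$, the $R[\lambda]$-component of $G+\sigma G$ is $\{1\}(Q_{j+p-1}+\eps g_jQ_{j-1})(\lambda)$. Both $G$ and $\sigma G$ kill $1\in\LL_k$. Thus $\{1\}r_j\in I\cdot1$, and so $\{1\}J_k\subset I\cdot1$.

Finally, suppose that $\{1\}f\in J_k$. Changing $f$ by an element of $J_k$, we may assume that $f=\sum_{1\le j\le p/2}a_jw_j$. By (1), $\{1\}a_j=0$ in $R_k$ for $j<p/2$, and $\{1\}a_{p/2}\in(1+\eps)R_k$ if $p$ is even. So $\{1\}f\in\{1\}J_k$ will follow from
\[\{1\}R_k\cap(1+\eps)R_k=\{1\}(1+\eps)R_k .\]
The left side is generated by the least common multiple of $\{1\}$ and $1+\eps$ in $R$, which is $(1+\eps)(A^{2\gcd(2,k+1)}-1)$. The second factor is a combination of $A^4-1$ and $\eps-1$, and $\eps^2=1$ in $R_k$. This gives the equality.
\end{proof}

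\subsection{The sliding relations}

Let $K$ be the kernel of $\KB(W)\to\KB(L\sharp H')$, and let $\overline K$ be its image in $\overline S$.

\begin{proposition}\label{kernel}
$\overline K=\bigoplus_{k\ge1,\,b\ge0}J_k\,x'^by_k$.
\end{proposition}
\begin{proof}
Proposition~\ref{slide}, applied to the projections onto the summands in Lemma~\ref{split}(1), gives the inclusion $\subset$.

Let $J^*_k\subset J_k$ consist of those $f\in P_k$ for which $fy_k$ lies in $\overline K$ modulo terms of lower degree in $y$. Since $\overline K$ is stable under $x'$, induction on $k$ reduces the other inclusion to $J_k^*=J_k$. We have $I\cdot1\subset J_k^*$. So, by Lemma~\ref{Nk}(2), it is enough to show that the surjection
\begin{equation}\label{reduced}
P_k/(J_k^*+\{1\}P_k)\to N_k/\{1\}N_k
\end{equation}
is injective. These are modules over $E=R/(A^4-1)$. Call the elements $\pm A^i$ of $E$ \emph{monomials}. Over $E$ a crossing change multiplies a link by $A^2$. Hence homotopic framed links agree up to a monomial, and they are equal at $A=-1$.

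Let $g,h$ be generators of $\pi_1(W)$ such that $x,x',y$ represent $g,h,gh$. Take $k$ parallel copies of $y$ and reroute one of them inside $H$ so that it represents $g^jh$. This link meets the meridian disk of $H'$ in $k$ points. It is therefore an $R$-combination of the $x^ax'^by^l$ with $b+l\le k$. Let $\phi_j\in E[x]$ be the reduction of its coefficient of $y^k$, which is well defined up to a monomial.

We have $\phi_0=0$, and $\phi_1$ is a monomial. Resolving a crossing of $x$ with the rerouted component gives
\[x\phi_j=u\phi_{j+1}+u'\phi_{j-1},\]
where $u,u'$ are monomials equal to $-1$ at $A=-1$. Thus, for $j\ne0$, $\phi_j$ has degree $|j|-1$ and its leading coefficient is a monomial. Moreover $\phi_{-j}=-\phi_j$ at $A=-1$.

Sliding the rerouted component over $\mu$ changes $j$ to $j-p$. The slides with $j>p/2$ show that the source of (\ref{reduced}) is generated by $1,x,\dots,x^{n-1}$, where $n=\lfloor p/2\rfloor$. If $p$ is odd, the target is $E^n$, so (\ref{reduced}) is an isomorphism.

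If $p$ is even, the target is $E^{n-1}\oplus E/(1+\eps)$. The kernel of the induced surjection $E^n\to E^{n-1}$ is stably free of rank one, hence free, say on $v_0$. So the kernel of $E^n\to N_k/\{1\}N_k$ is generated by $(1+\eps)v_0$. The slide with $j=p/2$ gives a relation in the source, necessarily of the form $v=e(1+\eps)v_0$ with $e\in E$.

The coefficient of $x^{n-1}$ in $v$ is a sum of two monomials. It is not zero, being $\pm2$ at $A=-1$. In $E$ the element $1+\eps$ is $2$ or $1+A^2$, and a non-zero sum of two monomials that is divisible by it is a monomial times it. Hence $e$ is invertible modulo the annihilator of $1+\eps$. So $v$ generates the kernel, and (\ref{reduced}) is injective.
\end{proof}

\subsection{The presentation}

Let $h_{i,k}\in\KB(L)$ be the union of the cores $\lambda$ and $x$ of the two Heegaard solid tori, decorated by $Q_{i-1}$ and $Q_k$ respectively. By \cite{HP}, the $h_{1,k}$, $0\le k\le p/2$, form a basis of $\KB(L)$. The next lemma evaluates all the $h_{i,k}$.

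Let $Z_n$ be the class of $X^n+X^{-n}$ in $C=\LL/(1+V)\LL$. Then
\[Z_{-n}=Z_n,\qquad Z_{n+p}=(-1)^{q+1}A^{-q(2n+p)}Z_n ,\]
and $Z_0,\dots,Z_{\lfloor p/2\rfloor}$ form a basis of the $\sigma$-invariant part of $C\otimes\Q(A)$.

\begin{lemma}\label{hopf}
There is an embedding $\KB(L)\to C$ under which
\[h_{i,k}=(-1)^{di}A^{cdi^2}\bigl(A^{2di(k+1)}Z_{ci+k+1}-A^{-2di(k+1)}Z_{ci-k-1}\bigr).\]
\end{lemma}
\begin{proof}
The map $f(x)\mapsto D(X-X^{-1})f(x)$ descends to $\KB(L)$ by Proposition~\ref{slide} and Lemma~\ref{split}(2). Over $\Q(A)$, the image of $D\LL$ is all of $C$, by (\ref{key}). So our map is onto the invariant part over $\Q(A)$. It is injective because $\KB(L)$ is free of rank $\lfloor p/2\rfloor+1$. It sends $h_{i,k}$ to $(U^i-U^{-i})(X^{k+1}-X^{-k-1})$, and (\ref{action}) gives the formula.
\end{proof}

Put $F=\KB(L)\otimes\KB(L')$ and $Y_{i,j,k}=Q_{i-1}(\lambda)\,Q_{j-1}(\lambda')\,Q_k(y)$. We arrive at the main theorem.

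\begin{theorem}\label{main}
For all $p,p'\ge1$, the module $\KB(L(p,q)\sharp L(p',q'))$ is obtained from the free module $F$, of rank $(\lfloor p/2\rfloor+1)(\lfloor p'/2\rfloor+1)$, by adjoining the generators
\[Y_{i,j,k},\qquad 1\le i\le p/2,\quad 1\le j\le p'/2,\quad k\ge1,\]
with one relation for each. If $2i<p$ and $2j<p'$, the relation is
\[(A^{2k+2}-A^{-2k-2})\,Y_{i,j,k}=(-1)^k(A^2-A^{-2})\,h_{i,k}\otimes h'_{j,k}.\]
If $2i=p$ or $2j=p'$, it is
\[(A^{k+1}+A^{-k-1})\,Y_{i,j,k}=(-1)^k\,\frac{(A^2-A^{-2})\,h_{i,k}\otimes h'_{j,k}}{A^{k+1}-A^{-k-1}},\]
where the fraction belongs to $F$.
\end{theorem}
\begin{proof}
The module $F$ embeds, since it is free and (\ref{union}) is an isomorphism over $\Q(A)$. By the handle sliding lemma, $\KB(L\sharp L')=\KB(W)/(K+K')$. Proposition~\ref{kernel}, applied on both sides, gives
\begin{equation}\label{coker}
\KB(L\sharp L')/F=\overline S/(\overline K+\overline K')=\bigoplus_{k\ge1}N_k\otimes N'_k .
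\end{equation}
By Lemma~\ref{Nk}(1), this is the direct sum of the cyclic modules generated by the classes $w_i\otimes w'_j$ of the $Y_{i,j,k}$. Their annihilators are generated by the coefficients on the left of the stated relations.

Applying $Q_{i-1}(\lambda)Q_{j-1}(\lambda')$ to $\{1\}\tau_k=0$ gives the first relation for all $i,j$. If $2i=p$ or $2j=p'$, then $(A^{k+1}+A^{-k-1})Y_{i,j,k}$ lies in $F$ by (\ref{coker}). Its product with $A^{k+1}-A^{-k-1}$ is given by the first relation, so the second one holds.

The presented module thus maps to $\KB(L\sharp L')$, isomorphically on $F$ and on the quotient by $F$.
\end{proof}

\begin{corollary}\label{canonical}
(1) Each element of $\KB(L\sharp L')$ has a unique expression $f+\sum a_{i,j,k}Y_{i,j,k}$ with $f\in F$ and $a_{i,j,k}\in\Z[A]$, where $\deg a_{i,j,k}<4k+4$ in the first case of Theorem~\ref{main} and $\deg a_{i,j,k}<2k+2$ in the second.

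(2) Let $p,p'\ge2$. The torsion submodule of $\KB(L\sharp L')\otimes_\Z\C$ is
\[\bigoplus_\zeta\ \bigoplus_{n=1}^\infty\C[A,A^{-1}]/(A-\zeta).\]
Here $\zeta$ runs over all roots of unity if $p,p'\ge3$, and over those of order divisible by $4$ otherwise.
\end{corollary}
\begin{proof}
Part (1) follows from (\ref{coker}). With complex coefficients, (\ref{coker}) is isomorphic to the semisimple module displayed in (2), and the torsion submodule embeds in it. By the snake lemma, its $\zeta$-part is the kernel of a map from the $\zeta$-part of (\ref{coker}) to the finite-dimensional space $(F\otimes\C)/(A-\zeta)$. So it has infinite dimension.
\end{proof}

As an example take $L=L(2,1)$ and $L'=L(2,-1)$. Lemma~\ref{hopf} gives
\[h_{1,k}\otimes h'_{1,k}=\Bigl(\frac{A^{k+1}-A^{-k-1}}{A-A^{-1}}\Bigr)^2\emptyset\quad\text{or}\quad\Bigl(\frac{A^{k+1}-A^{-k-1}}{A^2-A^{-2}}\Bigr)^2xx',\]
for $k$ even or odd respectively. The relation with $k=1$ is $xx'=-(A^2+A^{-2})y$. After $xx'$ is eliminated, $x$ and $x'$ are free generators, and the relations with $k\ge2$ are exactly those of the main theorem of \cite{M}, with $t=y$.

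\section{Torsion in $\KB(M_1\sharp M_2)$}

Framed knots $\gamma_1\subset M_1$ and $\gamma_2\subset M_2$ give an embedding $W\subset M_1\sharp M_2$. The images of the $\tau_k$ are killed by $A^4-1$. For $k=1$ this is the source of torsion used in \cite{P2}. We detect these elements, for even $k$, at $A=\ii=\sqrt{-1}$. The use of traces corrected by linking numbers at this value is due to Sikora~\cite{S1}; see also \cite{FKL,BD}.

Let $\hat M$ be closed. It is the result of surgery on a link in $S^3$ with even framings \cite{Ka}. Let $N$ be the exterior of this link, $\lambda_1,\dots,\lambda_n$ its framing curves and $B$ its linking matrix. For $v\in\Z_2^n$ the sign $\Theta(v)=\ii^{\,v^TBv}$ is well defined, and
\[\Theta(v+w)=(-1)^{v^TBw}\,\Theta(v)\Theta(w).\]
So $\Theta$ is a character on the kernel of $B$ modulo $2$. Extend it to a character $\omega$ of $\Z_2^n$. Then $\Theta(v)\omega(v)$ depends only on $Bv\in\Z_2^n$. Call $\rho:\pi_1(N)\to SL_2(\C)$ \emph{admissible} if $\rho(\lambda_j)=\omega(\delta_j)\,\mathrm{Id}$ for all $j$, where $\delta_j$ is the $j$-th basis vector.

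For a framed link $\Gamma\subset N$, let $w(\Gamma)\in\Z_4$ be the sum of the entries of its linking matrix in $S^3$. This does not depend on orientations. Let $l(\Gamma)\in\Z_2^n$ be its vector of linking numbers with the surgery link. Define
\[\Phi_\rho(\Gamma)=\ii^{\,w(\Gamma)}\,\Theta(v)\,\omega(v)\prod_{\gamma\subset\Gamma}\tr\rho(\gamma)\qquad\text{if } l(\Gamma)=Bv,\]
the product being over components. Put $\Phi_\rho(\Gamma)=0$ if there is no such $v$.

\begin{lemma}\label{functional}
If $\rho$ is admissible, then $\Phi_\rho$ is a well defined map $\KB(\hat M)\to\C$, linear for $A=\ii$.
\end{lemma}
\begin{proof}
The skein relations preserve $l$, and $(K2)$ is clear. A crossing change reverses the sign of both sides of $(K1)$, so we may assume that the crossing is positive. Put $w=w(\Gamma_+)$. Then $w(\Gamma_0)=w-1$. Also $w(\Gamma_\infty)=w-1$ for a self-crossing, and $w(\Gamma_\infty)=w+1$ otherwise. In both cases $(K1)$ becomes $\tr a\,\tr b=\tr ab+\tr ab^{-1}$.

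A slide over $\lambda_j$ adds $B\delta_j$ to $l$, so it replaces $v$ by $v+\delta_j$. It multiplies each of $\ii^w$ and $\Theta(v)$ by $\ii^{B_{jj}}(-1)^{l_j}$, which is a sign. It multiplies each of $\omega(v)$ and the product of traces by $\omega(\delta_j)$. Hence $\Phi_\rho$ is unchanged.
\end{proof}

We need the following theorem of Zentner~\cite{Z} (for $r=0$) and Ghosh, Sivek and Zentner \cite[Theorem 1.2]{GSZ}. If $\hat M$ is closed, $H_1(\hat M)=\Z_2^r$, and $\hat M$ is not the sum of $r$ copies of $\RP$, then $\pi_1(\hat M)$ has an irreducible representation in $SL_2(\C)$.

\begin{lemma}\label{noncentral}
Suppose that $M$ is not $S^3$ with holes. There are a closed $\hat M\supset M$, a surgery presentation as above, an admissible $\rho$ and a knot $\gamma\subset M\cap N$ such that $\rho(\gamma)\ne\pm\mathrm{Id}$.
\end{lemma}
\begin{proof}
Consider any presentation. If $v\in\Z^n$ and $Bv=0$, then $\omega(v)=\Theta(v)=1$. So $Bv\mapsto\omega(v)$ is a character of $B\Z^n$. It extends to $\chi:H_1(N)=\Z^n\to\C^*$, and $\mathrm{diag}(\chi,\chi^{-1})$ is admissible. We may multiply $\chi$ by any character of $H_1(\hat M)$.

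If $\partial M$ has a component of positive genus, take $\gamma$ of infinite order in $H_1(M)$ and let $\hat M$ be the double of $M$. The double retracts onto $M$, so $\gamma$ has infinite order in $H_1(\hat M)$. Thus $\chi(\gamma)$ can be given any value.

Otherwise cap off $M$ with balls to get $\hat M\ne S^3$. Any non-central admissible $\rho$ will now do. If $\hat M$ is a sum of copies of $\RP$, use the unlink with all framings equal to $2$. Then $\omega(\delta_j)=-1$, so $\chi$ is $\pm\ii$ on the meridians. In the remaining case we are done unless every choice of $\chi$ takes values in $\pm1$. Then $H_1(\hat M)$ is killed by $2$. So $\pi_1(\hat M)$ has an irreducible representation $\rho_0$, and we take $\rho=\chi\rho_0$.
\end{proof}

\begin{theorem}\label{torsion}
If neither $M_1$ nor $M_2$ is $S^3$ with some number (possibly zero) of holes, then $\KB(M_1\sharp M_2)$ has torsion. In fact, the submodule killed by $A^2+1$ is not finitely generated.
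\end{theorem}
\begin{proof}
Choose $\hat M_i,\rho_i,\gamma_i$ by Lemma~\ref{noncentral}, and put $a=\rho_1(\gamma_1)$, $b=\rho_2(\gamma_2)$. Present $\hat M_1\sharp\hat M_2$ by the split union of the two surgery links. For each $g\in SL_2(\C)$ the free product $\rho=\rho_1*g\rho_2g^{-1}$ is admissible. The trace of $y$ is $s=\tr(agbg^{-1})$. The traceless parts of $a$ and $b$ are non-zero and the adjoint representation is irreducible. So $s$ is a non-constant function of $g$ and takes infinitely many values.

A union of even numbers of parallel copies of framed knots has $w=0$ and $l=0$. Hence, for even $k$,
\[\Phi_\rho(\tau_k)=(k+1)Q_k(s)-Q_k(\tr a)Q_k(\tr b),\]
which has degree $k$ in $s$. Therefore the elements $(A^2-1)\tau_k$, $k=2,4,\dots$, of $\KB(M_1\sharp M_2)$ are linearly independent at $A=\ii$. By Proposition~\ref{blp} they are killed by $A^2+1$.
\end{proof}

\section{The module $\KB(M_1\sharp M_2)$ near a root of unity}

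In this section we extend (\ref{coker}) to arbitrary summands, with complex coefficients. For related phenomena at roots of unity see Costantino and L\^e~\cite{CL}.

Remove a ball from $M$ and take the relative KBSM with $2k$ points on the new sphere. Let $G_k(M)$ be its quotient by the tangles containing an arc parallel to the sphere. Carrying one of $2k$ strands around the others and adding two kinks gives a tangle that is isotopic to the identity in $S^2\times[0,1]$. It equals $A^{4k+4}$ times the identity modulo diagrams with fewer through strands (cf.~\cite{P3}). We call this the \emph{sphere relation}. It shows that $\{k+1\}$ kills $G_k(M)$ for $k\ge1$.

Let $\zeta$ be a root of unity, $\ell$ the order of $\zeta^4$, $\pi=A-\zeta$ and $\OO=\C[[\pi]]$. We use the known structure of the Temperley--Lieb category over $\OO$, with direct summands adjoined (\cite{GW}; see also \cite{STWZ}). Its morphism modules are free, and its indecomposable objects $T_n$, $n\ge0$, have local endomorphism rings. The object with $n$ points is the sum of $T_n$ and objects $T_{n'}$ with $n'<n$. Over the fraction field of $\OO$,
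\[T_n=f_n\oplus f_{n-2b}\quad\text{if } n+1=a\ell+b,\ a\ge1,\ 0<b<\ell,\]
and $T_n=f_n$ otherwise.

\begin{lemma}\label{zigzag}
Let $T_n=f_n\oplus f_{n'}$ as above. Then $\mathrm{End}(T_n)=\{(s,t)\in\OO^2: \pi\mid s-t\}$. The morphisms $T_{n'}\to T_n$ and $T_n\to T_{n'}$ have generators $u$ and $u^*$ with $uu^*=(0,\pi)$. The map $u^*u$ is $\pi$ on $f_{n'}$, and $0$ on the other constituent of $T_{n'}$ if there is one.
\end{lemma}
\begin{proof}
Being local, $\mathrm{End}(T_n)$ is contained in the stated ring. It contains the loop encircling all strands, whose two eigenvalues differ by $\pm\{a\ell\}\{b\}$. This is a unit times $\pi$, so the rings are equal.

The endomorphisms with $s=0$ are those that factor through fewer points. Among the lower objects only $T_{n'}$ shares a constituent with $T_n$, and it shares exactly one. So the morphisms in each direction have rank one, and the composite of the generators generates $(0,\pi\OO)$. The remaining statements follow.
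\end{proof}

The relative KBSM of the punctured $M_1$ and $M_2$, over $\OO$, define a covariant functor $\FF_1$ and a contravariant functor $\FF_2$ on this category. We have $\FF_i(T_0)=\KB(M_i)\otimes\OO$. If $\ell=1$, let $\Pi=\FF_1(T_0)\otimes\FF_2(T_0)$. If $\ell>1$, then $T_{2\ell-2}=f_{2\ell-2}\oplus f_0$, and $u,u^*$ induce maps
\[\iota_i:\FF_i(T_0)\to\FF_i(T_{2\ell-2}),\qquad \kappa_i:\FF_i(T_{2\ell-2})\to\FF_i(T_0).\]
In this case let $\Pi$ be the quotient of
\[\bigl(\FF_1(T_0)\otimes\FF_2(T_0)\bigr)\oplus\bigl(\FF_1(T_{2\ell-2})\otimes\FF_2(T_{2\ell-2})\bigr)\]
by the relations $\iota_1a\otimes b=a\otimes\kappa_2b$ and $\kappa_1a\otimes b=a\otimes\iota_2b$.

\begin{theorem}\label{general}
For any $M_1$, $M_2$ and any root of unity $\zeta$,
\[\KB(M_1\sharp M_2)\otimes\OO\cong\Pi\oplus\bigoplus_{n\ge2}G_{n\ell-1}(M_1)\otimes G_{n\ell-1}(M_2)\otimes\OO .\]
Over $\C[A,A^{-1}]$, the cokernel of (\ref{union}) is isomorphic to $\bigoplus_{k\ge1}G_k(M_1)\otimes G_k(M_2)$.
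\end{theorem}
\begin{proof}
Cut links along the sphere. Every tangle in $S^2\times[0,1]$ can be pushed into a thickened disk. So the gluing formula for skein modules (see \cite{GJS}) identifies the left side with $\bigoplus_k\FF_1(T_{2k})\otimes\FF_2(T_{2k})$ modulo the relations $fa\otimes b=a\otimes bf$, where $f$ runs over all morphisms.

If $k\ge1$ and $\ell\nmid k+1$, the sphere relation gives a unit of the local ring $\mathrm{End}(T_{2k})$ that acts as zero. Hence $\FF_i(T_{2k})=0$. Only $T_0$ and the $T_{2n\ell-2}$, $n\ge1$, remain. If $\ell=1$, there are no morphisms between different ones and their endomorphisms are scalars, which proves the formula.

Let $\ell>1$ and $n\ge2$. The object $T_{2n\ell-2}=f_{2n\ell-2}\oplus f_{2(n-1)\ell}$ shares no constituent with the other remaining objects. By Lemma~\ref{zigzag}, its endomorphisms $(0,\pi)$ and $(\pi,0)$ factor through $T_{2(n-1)\ell}$ and $T_{2n\ell}$, so they act as zero. Thus all its endomorphisms act as scalars, and $\FF_i(T_{2n\ell-2})=G_{n\ell-1}(M_i)\otimes\OO$. This gives the summands with $n\ge2$. The morphisms among $T_0$ and $T_{2\ell-2}$ are generated by $u$ and $u^*$, which gives $\Pi$.

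For $\ell>1$, the quotient of $\Pi$ by the image of its first summand is $G_{\ell-1}(M_1)\otimes G_{\ell-1}(M_2)\otimes\OO$. So the two modules in the last statement agree over $\OO$ for every $\zeta$. Both are torsion modules supported at roots of unity, since the cokernel is filtered by quotients of the $G_k(M_1)\otimes G_k(M_2)$. Each is therefore the direct sum of these local parts.
\end{proof}

We end with the extension of the non-splitting result of \cite{M}. It applies, in particular, to $L(p,q)\sharp L(p',q')$ for all $p,p'\ge2$.

\begin{theorem}\label{nonsplit}
Let $M_1,M_2$ be closed, with $\dim\KB(M_i)\otimes\Q(A)\ge2$ for $i=1,2$. Then $\KB(M_1\sharp M_2)$ is not the direct sum of a free module and a torsion module. In particular, it is not a direct sum of cyclic modules.
\end{theorem}
\begin{proof}
Let $\Lambda_1,\Lambda_2,\Lambda$ be the KBSM of $M_1$, $M_2$, $M_1\sharp M_2$ over $\C[A,A^{-1}]$, modulo torsion. They have finite rank by \cite{GJS}. By (\ref{union}), $\Lambda_1\otimes\Lambda_2$ is a submodule of full rank in $\Lambda$.

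Suppose that there is a splitting. Then $\Lambda$ is finitely generated, so each $\Lambda_i$ is free of finite rank at least $2$. Also $\Lambda$ and $\Lambda_1\otimes\Lambda_2$ have the same localization at all but finitely many $\zeta\in\C^*$. Choose such a $\zeta$ that is a primitive $4r$-th root of unity, $r\ge3$. The coefficients of $f_{r-1}$ are regular at $\zeta$, and $\Delta_{r-1}(\zeta)=0$.

By Sikora~\cite{S2}, the KBSM at $A=\zeta$ modulo the skeins containing $f_{r-1}$ depends only on the boundary of the manifold. For $M_i$ it thus has dimension at most one, as for $S^3$. So some skein $s_i$ containing $f_{r-1}$ is non-zero in $\Lambda_i/(A-\zeta)\Lambda_i$.

Cut $s_1$ and $s_2$ open at $f_{r-1}$ and join them across the sphere by two cables coloured by $f_{r-1}$. This gives an element $s$ of the localization of $\Lambda$. Fuse the two cables over $\C(A)$. By the sphere relation only the colour $0$ survives, so $\Delta_{r-1}s=s_1\otimes s_2$. Hence $s_1\otimes s_2$ is divisible by $A-\zeta$ in the localization of $\Lambda_1\otimes\Lambda_2$, a contradiction.
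\end{proof}

\end{document}
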